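\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Anorm}[1]{\| #1 \|_{\mathscr{A}_s(\R^n)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the antisymmetric Harnack inequality]{A short proof of the Harnack inequality\\ for antisymmetric \(s\)-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of Dipierro, Thompson and Valdinoci for antisymmetric solutions of \((-\Delta)^su+cu=0\) with \(c\) bounded.

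We bound \(u(x)/x_1\) from below and from above by a weighted \(L^1\) norm of \(u\). Each bound comes from evaluating the equation at one point where a barrier touches \(u\). The argument treats the whole domain at once, up to the plane of symmetry, and relies on no other Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

The method of moving planes compares a solution with its reflection across a hyperplane. The difference of the two is antisymmetric, and quantitative versions of the method need a Harnack inequality for it. For the fractional Laplacian the usual inequality does not apply, because it asks for a sign in the whole space and a non-trivial antisymmetric function takes both signs.

Dipierro, Thompson and Valdinoci~\cite{DTV23} found the appropriate substitute: if a solution is antisymmetric and non-negative on one side of the plane, then it is locally comparable to the distance from the plane. The purpose of this note is to derive their theorem, in full, from two elementary touching arguments.

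\subsection{Background}
For \(s\)-harmonic functions in a ball, the inequality was obtained from the Poisson kernel in~\cite{CDPPV23}. General domains and zero-th order terms were first handled in~\cite{DTV23}. That proof establishes a weak Harnack inequality and a local boundedness estimate twice, once away from the plane and once near it, and joins the results by a covering. Local boundedness is the long part. Following Caffarelli and Silvestre~\cite{CS09,CS11}, it estimates the measure of a level set by applying a rescaled weak Harnack inequality to a truncated auxiliary function. Near the plane it also needs a mollification and three separate cases.

A shorter proof was given by Dipierro, Kwa\'snicki, Thompson and Valdinoci~\cite{DKTV24}. They use Bochner's relation to turn \(u/x_1\) into a solution in \(\R^{n+2}\), justify this for the relevant class of functions by approximation, and then invoke the usual nonlocal Harnack inequality in dimension \(n+2\). Their method also covers other radial operators, which we do not consider. More recent results on antisymmetric super-solutions include a lower bound by an explicit barrier~\cite{DPTV26} and a weak Harnack inequality for functions that are antisymmetric up to an additive constant~\cite{SX26}.

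\subsection{Main results}
Let \(n\ge1\) and \(s\in(0,1)\). We keep the notation of~\cite{DTV23}. Thus \(x_\ast:=(-x_1,x')\) for \(x=(x_1,x')\in\R^n\), while \(\R^n_+:=\{x_1>0\}\) and \(A^+:=A\cap\R^n_+\). A function \(u\) is \emph{antisymmetric} if \(u(x_\ast)=-u(x)\) for all \(x\). The space \(\mathscr A_s(\R^n)\) consists of the antisymmetric \(u\in L^1_{\mathrm{loc}}(\R^n)\) for which
\[
\Anorm{u}:=\int_{\R^n_+}|u(y)|\,\omega(y)\dd y<\infty,
\qquad\text{where}\quad \omega(y):=\frac{y_1}{1+|y|^{n+2s+2}}.
\]
The result is the following, which is~\cite[Theorem~1.1]{DTV23}.

\begin{thm}\label{thm:main}
Let \(\tilde\Omega\Subset\Omega\subset\R^n\) be non-empty bounded open sets, symmetric with respect to \(\{x_1=0\}\), and let \(c\in L^\infty(\Omega^+)\). Let \(u\in C^{2s+\alpha}(\Omega)\cap\mathscr A_s(\R^n)\), where \(\alpha>0\) and \(2s+\alpha\) is not an integer. Assume that \(u\ge0\) in \(\R^n_+\) and
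\[
(-\Delta)^su+cu=0\qquad\text{in }\Omega^+ .
\]

Then, for some \(C>0\) depending only on \(n\), \(s\), \(\Omega\), \(\tilde\Omega\) and \(\|c\|_{L^\infty(\Omega^+)}\),
\begin{equation}\label{eq:main}
C^{-1}\Anorm{u}\le\frac{u(x)}{x_1}\le C\Anorm{u}\qquad\text{for all }x\in\tilde\Omega^+ .
\end{equation}
In particular,
\[
\sup_{\tilde\Omega^+}\frac{u(x)}{x_1}\le C^2\inf_{\tilde\Omega^+}\frac{u(x)}{x_1}.
\]
\end{thm}

The sets need not be connected. Hence the interior and boundary inequalities~\cite[Theorems~1.3 and~1.4]{DTV23} are the special cases \(\Omega=B_\rho(e_1)\cup B_\rho(-e_1)\) and \(\Omega=B_\rho\).

The operator is understood as in~\cite[Definition~1.2]{DTV23}, which we now recall. Set
\[
N:=n+2s,\qquad c_{n,s}:=\frac{s\,4^s\,\Gamma(N/2)}{\pi^{n/2}\,\Gamma(1-s)},\qquad \gamma:=\frac{c_{1,s}}{s}.
\]

\begin{defn}\label{def:op}
For distinct \(x,y\in\R^n_+\), let
\[
K(x,y):=c_{n,s}\left(\frac1{|x-y|^{N}}-\frac1{|x_\ast-y|^{N}}\right).
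\]
For \(w\in\mathscr A_s(\R^n)\) and \(x\in\R^n_+\), whenever the limit exists,
\begin{equation}\label{eq:def}
(-\Delta)^sw(x):=\lim_{\rho\to0^+}\int_{\R^n_+\setminus B_\rho(x)}K(x,y)\big(w(x)-w(y)\big)\dd y+\gamma\,x_1^{-2s}\,w(x).
\end{equation}
\end{defn}

Two observations make the proof short.

The first is that the upper bound in~\eqref{eq:main} needs no weak Harnack inequality. Suppose that a barrier touches \(u\) from above at a point \(a\) where \(u/x_1\approx M\). The gap between the barrier and \(u\) outside \(B_r(a)\) contributes to \((-\Delta)^su(a)/a_1\) an amount at least of order
\[
Mr^{-2s}-Cr^{-n-2s-2}\Anorm{u}.
\]
For small \(r\) the first term exceeds the contributions of the barrier and of \(cu\). This forces \(M\le Cr^{-n-2}\Anorm{u}\).

The second is that shifting the barriers by a small constant \(\varepsilon\) in \(\R^n_+\) keeps the contact point off the plane. In the operator the shift produces a term with the favourable sign. No separate boundary case arises, and we never need to know in advance that \(u/x_1\) is bounded.

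Several ingredients come from earlier work. The lower bound is the argument of Ros-Oton and Serra~\cite[Theorem~2.2]{RS19}, with the antisymmetric barrier of~\cite[Section~4.1]{DTV23}; we add only the shift and a cut-off adapted to the whole domain. Touching from above with a barrier that blows up is the first step in~\cite{CS09,CS11,DTV23}. Splitting the integral at a well-chosen distance from a maximum point is the idea behind the nonlinear maximum principles of~\cite{CC04,CV12}; see also~\cite{Sil16}. The sign of the last term in~\eqref{eq:def} is what drives narrow region principles~\cite{CLL17}, and it is applied to additive constants in~\cite{SX26}. Our contribution is to combine these ideas so that they replace both the level set analysis of~\cite{DTV23} and the Harnack inequality imported in~\cite{DKTV24}. None of the cited results is used below.

\subsection{Organisation of paper}
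Section~\ref{sec:op} contains two elementary lemmata on the operator. The lower bound in~\eqref{eq:main} is proved for super-solutions in Section~\ref{sec:lower}, and the upper bound for sub-solutions in Section~\ref{sec:upper}. Section~\ref{sec:proof} puts them together.

\section{The antisymmetric fractional Laplacian}\label{sec:op}

From now on \(\Omega\), \(\tilde\Omega\) and \(\alpha\) are as in Theorem~\ref{thm:main}, and \(\Lambda>0\) is a given number. The letter \(C\) stands for positive constants depending only on \(n\), \(s\), \(\Omega\), \(\tilde\Omega\) and \(\Lambda\). We fix a cut-off function
\[
\eta\in C^\infty_0(\Omega)\quad\text{with}\quad 0\le\eta\le1,\quad \eta\equiv1\text{ in }\tilde\Omega,\quad \eta(x_\ast)=\eta(x).
\]

Formula~\eqref{eq:def} involves only values in \(\R^n_+\), so we identify functions on \(\R^n_+\) with their antisymmetric extensions. In this sense a constant \(\varepsilon\) belongs to \(\mathscr A_s(\R^n)\), and
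\begin{equation}\label{eq:const}
(-\Delta)^s\varepsilon=\varepsilon\gamma\,x_1^{-2s}\qquad\text{in }\R^n_+ .
\end{equation}
Also, if \((-\Delta)^sw(a)\) exists, \(w(a)=0\) and \(w\ge0\) near \(a\), then monotone convergence in~\eqref{eq:def} gives
\begin{equation}\label{eq:contact}
-(-\Delta)^sw(a)=\int_{\R^n_+}K(a,y)\,w(y)\dd y .
\end{equation}

We need three bounds on the kernel.

\begin{lem}\label{lem:kernel}
Let \(x\in\Omega^+\), \(y\in\R^n_+\setminus\{x\}\) and \(r\in(0,1]\). Then:
\begin{enumerate}[(i)]
\item \(K(x,y)\ge C^{-1}x_1\,\omega(y)\);
\item \(K(x,y)\le Cr^{-N-2}x_1\,\omega(y)\) if \(y\notin B_r(x)\);
\item \(y_1K(x,y)\ge C^{-1}r^{-N}x_1\) if \(y\in B_r(x+2re_1)\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(\sigma:=|x-y|^2/|x_\ast-y|^2\in(0,1)\), so that
\[
K(x,y)=c_{n,s}\frac{1-\sigma^{N/2}}{|x-y|^{N}}\qquad\text{and}\qquad 1-\sigma=\frac{4x_1y_1}{|x_\ast-y|^2}.
\]
The ratio \((1-\sigma^{N/2})/(1-\sigma)\) lies between \(1\) and \(N/2\). Therefore
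\[
\frac{C^{-1}x_1y_1}{|x-y|^{N}|x_\ast-y|^2}\le K(x,y)\le\frac{Cx_1y_1}{|x-y|^{N}|x_\ast-y|^2}.
\]
Now (i) follows from \(|x-y|\le|x_\ast-y|\le C(1+|y|)\). In (ii) we have \(1+|y|\le C+|x-y|\le C|x-y|/r\) and \(|x-y|\le|x_\ast-y|\). In (iii) we have \(|x-y|\le3r\) and \(y_1\ge x_1+r\), whence \(|x_\ast-y|\le2x_1+3r\le3y_1\).
\end{proof}

The next estimate is all that we need to know about barriers.

\begin{lem}\label{lem:test}
If \(\psi\in C^\infty_0(\R^n)\) is antisymmetric, then
\[
|(-\Delta)^s\psi(x)|\le C\|\psi\|_{C^3(\R^n)}\,x_1\qquad\text{for all }x\in\R^n_+ .
\]
\end{lem}

\begin{proof}
Consider the usual fractional Laplacian of \(\psi\), namely
\[
g(x):=\frac{c_{n,s}}2\int_{\R^n}\frac{2\psi(x)-\psi(x+z)-\psi(x-z)}{|z|^N}\dd z,\qquad x\in\R^n .
\]
The substitution \(z\mapsto z_\ast\) shows that \(g=0\) on \(\{x_1=0\}\). Differentiating under the integral sign,
\[
|\partial_1g|\le C\|\psi\|_{C^3(\R^n)}\int_{\R^n}\frac{\min\{1,|z|^2\}}{|z|^{N}}\dd z\le C\|\psi\|_{C^3(\R^n)}.
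\]
Hence \(|g(x)|\le C\|\psi\|_{C^3(\R^n)}x_1\) in \(\R^n_+\).

It remains to check that \(g\) agrees with~\eqref{eq:def}. Fix \(x\in\R^n_+\). Reflecting \(\{y_1<0\}\) onto \(\R^n_+\), we find as \(\rho\to0^+\) that
\begin{align*}
c_{n,s}\int_{\R^n\setminus B_\rho(x)}\frac{\psi(x)-\psi(y)}{|x-y|^N}\dd y
&=\int_{\R^n_+\setminus B_\rho(x)}K(x,y)\big(\psi(x)-\psi(y)\big)\dd y\\
&\qquad+2c_{n,s}\psi(x)\int_{\R^n_+}\frac{\dd y}{|x_\ast-y|^N}+O(\rho^n).
\end{align*}
The left-hand side tends to \(g(x)\). The beta integral \(\int_{\R^{n-1}}(1+|z'|^2)^{-N/2}\dd z'=c_{1,s}/c_{n,s}\) gives
\[
2c_{n,s}\int_{\R^n_+}\frac{\dd y}{|x_\ast-y|^N}=2c_{1,s}\int_0^\infty\frac{\dd y_1}{(x_1+y_1)^{1+2s}}=\gamma\,x_1^{-2s},
\]
as required.
\end{proof}

\begin{remark}\label{rem:cont}
If \(u\in C^{2s+\alpha}(\Omega)\cap\mathscr A_s(\R^n)\), then \((-\Delta)^su\) exists and is continuous in \(\Omega^+\). To see this, split the integral in~\eqref{eq:def} at a small fixed distance from \(x\). The outer part is dominated by means of Lemma~\ref{lem:kernel}(ii). In the inner part the reflected kernel is bounded, and the singular kernel acts on the second difference \(2u(x)-u(x+z)-u(x-z)=O(|z|^{\min\{2s+\alpha,2\}})\). Dominated convergence applies to each part.
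\end{remark}

\section{The weak Harnack inequality}\label{sec:lower}

For the lower bound we touch \(u+\varepsilon\) from below with a multiple of \(x_1\eta\).

\begin{prop}\label{prop:lower}
Let \(u\in C^{2s+\alpha}(\Omega)\cap\mathscr A_s(\R^n)\) be non-negative in \(\R^n_+\) and satisfy
\[
(-\Delta)^su\ge-\Lambda u\qquad\text{in }\Omega^+ .
\]

Then \(x_1\Anorm{u}\le Cu(x)\) for all \(x\in\tilde\Omega^+\).
\end{prop}

\begin{proof}
Let \(\varepsilon>0\) and \(\psi:=x_1\eta\). The continuous function \(\psi/(u+\varepsilon)\) has a positive maximum \(1/\tau\) on the compact set \(\supp\eta\cap\{x_1\ge0\}\). It is attained at a point \(a\) with \(\psi(a)>0\), so \(a\in\Omega^+\). The function
\[
w:=u+\varepsilon-\tau\psi
\]
is non-negative in \(\R^n_+\) and vanishes at \(a\). In particular, \(u(a)\le\tau a_1\).

On one hand, \eqref{eq:contact} and Lemma~\ref{lem:kernel}(i) give
\[
-(-\Delta)^sw(a)\ge C^{-1}a_1\int_{\R^n_+}w(y)\,\omega(y)\dd y\ge C^{-1}a_1\big(\Anorm{u}-C\tau\big).
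\]
On the other hand, by the inequality for \(u\), \eqref{eq:const} and Lemma~\ref{lem:test},
\begin{equation}\label{eq:low}
-(-\Delta)^sw(a)\le\Lambda u(a)-\varepsilon\gamma a_1^{-2s}+C\tau a_1\le C\tau a_1 .
\end{equation}
Thus \(\Anorm{u}\le C\tau\). Since \(\tau x_1\le u(x)+\varepsilon\) in \(\tilde\Omega^+\), we conclude by sending \(\varepsilon\to0^+\).
\end{proof}

\section{Local boundedness}\label{sec:upper}

For the upper bound we touch \(u-\varepsilon\) from above with a multiple of \(x_1\eta^{-m}\). Here \(u\) may change sign in \(\R^n_+\).

\begin{prop}\label{prop:upper}
Let \(u\in C^{2s+\alpha}(\Omega)\cap\mathscr A_s(\R^n)\) satisfy
\[
(-\Delta)^su\le\Lambda|u|\qquad\text{in }\Omega^+ .
\]

Then \(u(x)\le Cx_1\Anorm{u}\) for all \(x\in\tilde\Omega^+\).
\end{prop}

\begin{proof}
Let \(\varepsilon>0\), and set
\[
m:=\frac{3(n+2)}{2s},\qquad \tau:=\sup_{x\in\Omega^+}\ \eta(x)^m\,\frac{u(x)-\varepsilon}{x_1}.
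\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\tau\le C\big(\Anorm{u}+\varepsilon\big),
\end{equation}
since then \(u(x)\le\varepsilon+C(\Anorm{u}+\varepsilon)x_1\) in \(\tilde\Omega^+\), and we can send \(\varepsilon\to0^+\).

We may assume that \(\tau>0\). As \(u\) is continuous in \(\Omega\) and vanishes on \(\{x_1=0\}\), the set \(\{x\in\supp\eta\text{ s.t. }x_1\ge0,\ u(x)\ge\varepsilon\}\) is a compact subset of \(\Omega^+\). So \(\tau\) is finite and is attained at some \(a\in\Omega^+\). Writing \(t:=\eta(a)\in(0,1]\) and \(M:=\tau t^{-m}\), we have
\[
u(a)=Ma_1+\varepsilon .
\]

Next we cut off the barrier. Fix a non-negative \(q\in C^\infty(\R)\), depending only on \(m\), with \(q(\sigma)=0\) for \(\sigma\le1/4\) and \(q(\sigma)=\sigma^{-m}\) for \(\sigma\ge1/2\). Let
\[
\psi:=x_1\,q(\eta/t)\qquad\text{and}\qquad w:=M\psi+\varepsilon-u .
\]
Then \(\psi\in C^\infty_0(\Omega)\) is antisymmetric and non-negative in \(\R^n_+\), and \(\|\psi\|_{C^3(\R^n)}\le Ct^{-3}\) by the chain rule. Where \(\eta\ge t/2\) we have \(M\psi=\tau x_1\eta^{-m}\). By the definition of \(\tau\), it follows that \(w\ge0\) in \(\{\eta\ge t/2\}^+\) and \(w(a)=0\).

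Let
\[
r:=\delta\,t^{3/(2s)}\le\delta t,
\]
where \(\delta\in(0,1)\) satisfies \(6\delta\|\nabla\eta\|_{L^\infty(\R^n)}\le1\) and will be chosen at the end. Until then, the constants do not depend on \(\delta\). In \(B_{3r}(a)\) we have \(|\eta-t|\le t/2\), and so
\[
w(y)\ge0\quad\text{and}\quad\psi(y)\ge2^{-m}y_1\qquad\text{for all }y\in B_{3r}(a)^+ .
\]

We now estimate \(-(-\Delta)^sw(a)\) in two ways. On one hand, we use~\eqref{eq:contact} and discard the integral over \(B_r(a)^+\), which is non-negative. The ball \(B_r(a+2re_1)\) lies in \(B_{3r}(a)^+\setminus B_r(a)\), so parts (iii) and (ii) of Lemma~\ref{lem:kernel} give
\begin{equation}\label{eq:gain}
\begin{split}
-(-\Delta)^sw(a)
&\ge M\int_{B_r(a+2re_1)}K(a,y)\,\psi(y)\dd y-\int_{\R^n_+\setminus B_r(a)}K(a,y)\,|u(y)|\dd y\\
&\ge\Big(C^{-1}Mr^{-2s}-Cr^{-n-2s-2}\Anorm{u}\Big)a_1 .
\end{split}
\end{equation}
On the other hand, by the inequality for \(u\), \eqref{eq:const} and Lemma~\ref{lem:test},
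\begin{equation}\label{eq:cost}
\begin{split}
-(-\Delta)^sw(a)
&\le\Lambda Ma_1+\varepsilon\big(\Lambda-\gamma a_1^{-2s}\big)+CMt^{-3}a_1\\
&\le C\big(Mt^{-3}+\varepsilon\big)a_1 .
\end{split}
\end{equation}
In the last step we used \(\Lambda-\gamma a_1^{-2s}\le Ca_1\), which holds because the left-hand side is at most \(\Lambda\) and is negative unless \(a_1\ge(\gamma/\Lambda)^{1/(2s)}\).

Compare~\eqref{eq:gain} with~\eqref{eq:cost} and multiply by \(r^{2s}/a_1\). Since \(r^{2s}=\delta^{2s}t^3\le1\) and \(r^{-n-2}=\delta^{-n-2}t^{-m}\), we obtain
\[
M\le C\Big(\delta^{2s}M+\varepsilon+\delta^{-n-2}t^{-m}\Anorm{u}\Big).
\]
Choose \(\delta\) so that also \(C\delta^{2s}\le1/2\), absorb the first term, and multiply by \(t^m\le1\). As \(\tau=Mt^m\), this gives~\eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
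Let \(\Lambda:=1+\|c\|_{L^\infty(\Omega^+)}\). The equation gives \(|(-\Delta)^su|\le\Lambda u\) almost everywhere in \(\Omega^+\), and hence everywhere in \(\Omega^+\) by Remark~\ref{rem:cont}. Propositions~\ref{prop:lower} and~\ref{prop:upper} now yield the two inequalities in~\eqref{eq:main}.
\end{proof}

\begin{remark}
The same proofs allow an inhomogeneous term. If the differential inequality in either proposition is weakened by \(Fx_1\), with a constant \(F\ge0\), the only change is an extra \(Fa_1\) on the right of~\eqref{eq:low} or~\eqref{eq:cost}. The conclusions in \(\tilde\Omega^+\) become, respectively,
\[
\Anorm{u}\le C\left(\frac{u(x)}{x_1}+F\right)\qquad\text{and}\qquad\frac{u(x)}{x_1}\le C\big(\Anorm{u}+F\big).
\]
The gain in~\eqref{eq:gain} is a purely nonlocal effect, and our constants are not uniform as \(s\to1^-\). Neither Theorem~\ref{thm:main} nor its original statement in~\cite{DTV23} asserts such uniformity.
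\end{remark}

\end{document}
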